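# Decay of the Spin Helix in a Raman-Coupled Normal Bose Gas at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rabi coupling $\Omega$ destroys the persistent spin helix of a spin-orbit-coupled normal Bose gas, a process so far solved only for $\Omega t\ll1$. Starting from the spin kinetic equation, we show that the helix amplitude obeys a closed nonlinear Bloch equation, and we prove an error bound that is uniform in time. Neither $\Omega$ nor the exchange field has to be small compared with the collision rate $\gamma$. At weak coupling the helix relaxes along the parabola $S_z\propto S_\perp^2$ for any interaction strength, at a rate that we give in closed form from the collisional to the ballistic regime. In the ballistic regime the decay saturates for $\Omega\gtrsim\gamma$, and strong exchange lengthens the life of an in-plane helix by the factor $\sqrt{1+\Omega^2/4\gamma^2}$. For $^{87}$Rb we estimate a lifetime of about 4 s, whereas $1/\Omega=18$ ms.

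---

*Introduction.* Exchange between identical atoms makes spin transport in a polarized gas nonlinear, even above the degeneracy temperature [2–4]. Raman lasers add a spin-orbit coupling of strength $q$ [5], which leaves one texture undamped: the persistent spin helix (PSH) of wave number $2q$ [6]. The same lasers produce a Rabi coupling $\Omega$, which breaks the symmetry that protects it. Tang and Zhang [1] derived hydrodynamic equations for this system and solved them for helices at $\Omega=0$. For $\Omega\ne0$ they found the initial decay $1-(\Omega t)^2/4$. The lifetime of the helix and its decay law remained open.

Several related problems have been treated. Tokatly and Sherman [7] mapped the Raman coupling onto a helical Zeeman field and computed the linear response after that field is switched off. Natu and Das Sarma [8] integrated the Boltzmann equation of a trapped Fermi gas numerically. Lüffe, Danon and Nunner [9] studied the effect of exchange on a semiconductor PSH damped by the cubic Dresselhaus term, numerically and with a frozen exchange field. Relaxation in weak inhomogeneous fields is classical without exchange [10], and was examined for collinear fields in the Leggett equations by Ragan and Baggett [11].

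In this Letter we follow the helix through its entire decay, keeping the exchange field self-consistent. The result contains the adiabatic law of Ref. [1] as its $\Omega=0$ limit. It also shows where the hydrodynamic closure fails: the closure can overestimate the lifetime by orders of magnitude, and its diabatic oscillation is absent in a thermal gas. Proofs are in the Supplemental Material.

*General Setup.* We set $\hbar=1$ and consider a uniform gas with a spin-independent contact interaction $g$ and the single-particle Hamiltonian

$$H=\frac{p^2}{2m}+\frac qm\,p_x\sigma^z+\frac\Omega2\sigma^x. \tag{1}$$

Let $v_T^2=k_BT/m$. For $q\ll mv_T$ and $ng\ll k_BT$, recoil and mean-field forces can be neglected and the density $n$ stays uniform. The standard spin kinetic equation [2,4], with a relaxation-time collision term, then reads

$$\partial_tf+v\partial_xf=(\Omega\hat x+2qv\hat z+\lambda s)\times f-\gamma(f-s). \tag{2}$$

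Here $f(x,v,t)$ is a vector in spin space, $\Pi$ is the average over the velocity distribution $\phi(v)$, and $s=\Pi f$ is the spin density. The exchange constant is $\lambda=g$ in the convention of Ref. [1]. All our theorems are statements about Eq. (2).

We allow any even $\phi$ of variance $v_T^2$. The Maxwellian describes the thermal gas. For the two-velocity distribution $v=\pm v_T$, Eq. (2) closes exactly on $s$ and $j=\Pi(vf)$. It then gives Eqs. (3) and (6) of Ref. [1] at uniform density, without their recoil term $qn\Omega\hat y/2m$.

For a helix of wave number $k=2q+\kappa$, write $f=\mathcal R(kx)u$, where $\mathcal R(\vartheta)$ is the rotation by $\vartheta$ about $\hat z$. Then

$$\partial_tu+v\partial_xu=(h+\lambda\Pi u)\times u-\gamma Qu,\qquad h=b(x)-\kappa v\hat z, \tag{3}$$

with $Q=1-\Pi$ and $b=\Omega\,\mathcal R(-kx)\hat x$. A helix is now a constant vector $u=S$, and the PSH has $\kappa=0$. We work on a ring whose length is any multiple of $2\pi/k$. We write $P$ for the average over both $x$ and $v$, and $\|u\|^2=P|u|^2$.

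*Slow Equation for the Helix.* For fixed $S$, let $w(x,v)$ be the $2\pi/k$-periodic solution with $Pw=0$ of the linear cell problem

$$v\partial_xw+(\gamma-\lambda S\times)Qw=h\times(S+w)-F,\qquad F(S)=P(h\times w). \tag{4}$$

The vector $F$ is the mean torque on the helix. The small parameters are

$$\eta^2=\Pi\,\frac{\Omega^2}{\gamma^2+k^2v^2},\qquad \varepsilon=\eta+\frac{|\kappa|v_T}{\gamma}. \tag{5}$$

Note that $\eta$ is small when $\Omega\ll\gamma$. It is also small at fixed $\Omega/\gamma$ when $kv_T\gg\gamma$, because few atoms are then resonant with the lasers.

**Theorem.** *Let $s_0=|S_0|$ and suppose that, for some $\Lambda\ge1$,*

$$\Omega,\ |\lambda|s_0,\ |\kappa|v_T\le\Lambda\gamma,\qquad\gamma\le\Lambda kv_T,\qquad|\kappa|\le k/2,\qquad\Pi v^4\le\Lambda v_T^4. \tag{6}$$

*There are constants $c,C>0$, depending only on $\Lambda$, with the following properties.*

*(a) For $|S|\le s_0$, Eq. (4) has a unique solution, and*

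$$-S\cdot F\ge c\gamma\eta^2|S|^2,\qquad|F|\le C\gamma\varepsilon^2|S|. \tag{7}$$

*(b) Let $\dot S=F(S)$ with $S(0)=S_0$, and let $u$ solve Eq. (3) with bounded initial value $u_0$. Then*

$$\|u(t)-S(t)\|\le C\big(\varepsilon s_0+\|u_0-S_0\|\big) \tag{8}$$

*for $t\le\Lambda/\gamma\varepsilon^2$. If $\varepsilon\le\Lambda\eta$, and in particular for the PSH, Eq. (8) holds for all $t\ge0$.*

*(c) Part (b) remains true, with $\varepsilon+\delta$ in Eq. (8), if $F$ is replaced by a smooth $\tilde F$ such that $S\cdot\tilde F\le0$ and $|\tilde F-F|\le\delta\gamma\varepsilon^2|S|$.*

The PSH therefore keeps its shape while it decays, and its lifetime is of order $1/\gamma\eta^2$. The constants do not depend on the length of the ring and stay finite as $kv_T/\gamma\to\infty$. We now evaluate $F$.

*Persistent helix at weak Rabi coupling.* Define a complex response time

$$\tau=\tau'+i\tau''=\frac{G(\zeta)}{1-\zeta G(\zeta)},\qquad G(\zeta)=\Pi\,\frac1{\zeta+ikv},\qquad\zeta=\gamma-i\lambda|S|. \tag{9}$$

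For the Maxwellian, $G=\sqrt{\pi/2}\,(kv_T)^{-1}e^{\xi^2}\mathrm{erfc}\,\xi$ with $\xi=\zeta/\sqrt2kv_T$. With $S_x+iS_y=S_\perp e^{i\theta}$, the slow equation becomes

$$\begin{aligned}
\dot S_z&=-\Omega^2\tau'S_z,\\
\dot S_\perp&=-\Big[\frac{\Omega^2\tau'}2+\frac{\gamma\kappa^2v_T^2}{\gamma^2+\lambda^2|S|^2}\Big]S_\perp,\\
\dot\theta&=\Big[\frac{\Omega^2\tau''}{2|S|}-\frac{\lambda\kappa^2v_T^2}{\gamma^2+\lambda^2|S|^2}\Big]S_z .
\end{aligned} \tag{10}$$

Part (c) applies with $\delta\le C(\Omega+|\kappa|v_T)/\gamma$. For the PSH, Eq. (10) integrates to

$$S_\perp=yS_{\perp0},\qquad S_z=y^2S_{z0},\qquad t=\frac2{\Omega^2}\int_y^1\frac{dy_1}{y_1\,\tau'}, \tag{11}$$

where $\tau'$ is evaluated at $|S|^2=y_1^2S_{\perp0}^2+y_1^4S_{z0}^2$. The ratio $S_z/S_\perp^2$ is thus conserved. Interaction, temperature and collision rate only set the speed along this parabola. At $\lambda=0$ one recovers linear relaxation of the type in Ref. [10].

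For the hydrodynamic closure, $\tau=\zeta/k^2v_T^2$, and

$$y=e^{-t/T_2},\qquad T_2=\frac{2k^2v_T^2}{\gamma\Omega^2},\qquad\theta-\theta_0=-\frac{\lambda S_{z0}}{2\gamma}\big(1-e^{-2t/T_2}\big). \tag{12}$$

Every $\phi$ satisfies $\tau'\ge\gamma/k^2v_T^2$, so the closure gives the longest possible lifetime. A thermal gas with $kv_T\gg|\zeta|$ has instead

$$\Omega^2\tau'\simeq\Gamma_0\equiv\sqrt{\frac\pi2}\,\frac{\Omega^2}{kv_T}. \tag{13}$$

This rate comes from resonant atoms, which the closure omits. It is larger than the closure's rate by the factor $\sqrt{\pi/2}\,kv_T/\gamma$.

*Vicinity of the persistent helix.* At $\Omega=0$, Eq. (10) integrates to the adiabatic solution of Ref. [1], Eqs. (11) and (12) there. For an in-plane helix it can also be integrated at $\Omega\neq0$ whenever $\tau'$ is constant, as in Eqs. (12) and (13). With $a=\Omega^2\tau'/2$ and $d=\gamma\kappa^2v_T^2$,

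$$\gamma^2\ln\frac{S_\perp}{S_{\perp0}}+\frac d{2a}\ln\frac{d+a(\gamma^2+\lambda^2S_\perp^2)}{d+a(\gamma^2+\lambda^2S_{\perp0}^2)}=-(d+a\gamma^2)\,t. \tag{14}$$

This interpolates between the Leggett–Rice law ($a\to0$) and exponential decay ($d\to0$). The Rabi coupling competes with the mismatch through the rate $a$, which is much smaller than $\Omega$.

*Diabatic Regime.* For arbitrary $\kappa$ and $u_0=S_0$, comparison with free precession gives

$$\big|P(u_x+iu_y)-S_{\perp0}e^{i\theta_0}\,\Pi e^{-i\kappa vt}\big|\le(\Omega+\gamma+|\lambda|s_0)\,s_0t. \tag{15}$$

When $|\kappa|v_T\gg\Omega,\gamma,|\lambda|s_0$, the right side is negligible on the time scale $1/|\kappa|v_T$. For two velocities, $\Pi e^{-i\kappa vt}=\cos\kappa v_Tt$, which is the LC-type oscillation of Ref. [1]. A Maxwellian gives $e^{-\kappa^2v_T^2t^2/2}$, the Gaussian dephasing known from Ref. [7]. The oscillation is therefore a property of the closure.

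*Saturated Rabi coupling.* Now take $\kappa=0$, $\lambda\ge0$ and a Maxwellian with $kv_T\gg\gamma$, and let $\Omega/\gamma$ be arbitrary. The velocity classes in Eq. (4) decouple. Each obeys a Bloch equation with Doppler shift $\Delta=kv$:

$$\Delta\,\partial_\vartheta p=(b+\lambda S)\times p-\gamma(p-S),\qquad\vartheta=kx. \tag{16}$$

Part (c) applies to $\tilde F=P(b\times p)$ with $\delta\le C\sqrt{\gamma/kv_T}$.

The exchange field $J=\lambda|S|$ splits the Raman resonance into two, at $\Delta=\mp J$, with Rabi frequencies $\Omega_\pm=\Omega(1\pm S_z/|S|)/2$. Each burns a hole [12] in the velocity distribution. Taking first $kv_T/\gamma\to\infty$ and then $J/\gamma\to\infty$, we find at leading order

$$\frac{d|S|}{dt}=-(\Gamma_++\Gamma_-)|S|,\quad\dot S_z=-(\Gamma_+-\Gamma_-)|S|,\quad\Gamma_\pm=\sqrt{\frac\pi2}\,\frac{\Omega_\pm^2/kv_T}{\sqrt{1+\Omega_\pm^2/\gamma^2}}. \tag{17}$$

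For $\Omega\ll\gamma$ this agrees with Eqs. (10) and (13). An in-plane helix stays in the plane and decays at the rate

$$\frac1{T_2}=\frac{\Gamma_0}2\times\begin{cases}(1+\Omega^2/4\gamma^2)^{-1/2},&J\gg\Omega,\gamma,\\[2pt]1,&J=0.\end{cases} \tag{18}$$

Without exchange, its decay does not saturate. Strong exchange slows it by a factor that is independent of the interaction strength.

*Experimental Considerations.* Reference [1] considers $^{87}$Rb with $n=2\times10^{13}\,\mathrm{cm}^{-3}$, $T=700$ nK, $2q=0.55\,\mu\mathrm m^{-1}$ and full polarization. We read its relaxation rate as $\gamma=20\,\mathrm s^{-1}$. Its other parameters correspond to

$$\Omega\approx56\ \mathrm s^{-1},\qquad\lambda s_0\approx490\ \mathrm s^{-1},\qquad kv_T\approx4500\ \mathrm s^{-1},\qquad\eta^2\approx0.04 .$$

This is the ordering assumed in Eq. (17). We obtain $\Gamma_0\approx0.86\,\mathrm s^{-1}$ and $T_2\approx4$ s for an in-plane helix, shortening to $2.3$ s once the polarization is small. Extrapolating the short-time law would give tens of milliseconds, and the closure formula (12) would give about 660 s.

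These numbers are leading-order estimates. We have not optimized $C$, and our bound on it grows rapidly with $\lambda s_0/\gamma$. The theorem therefore allows substantial amplification of initial noise, as in Castaing's instability [13]. Axial trapping and recoil lie outside Eq. (2). In a box trap at weak coupling, the conserved ratio $S_z/S_\perp^2$ offers a test without fit parameters.

---

## Supplemental Material

The proofs adapt standard tools: correctors [14], a relative energy estimate [15], the first-moment estimate of hypocoercivity [16] and velocity averaging [17]. Below, $(\cdot,\cdot)$ is the inner product of $\|\cdot\|$, and $\langle\cdot\rangle$ is the average over $x$.

### I. Stability of Approximate Solutions

The operator $D=v\partial_x-h\times$ is skew-adjoint, and Eq. (3) reads

$$\partial_tu+Du+\gamma Qu=\lambda\,\Pi u\times u .$$

Along a characteristic, $u$ is rotated and relaxes toward $\Pi u$. Duhamel's formula gives $\sup|u(t)|\le\sup|u_0|$, so bounded data have a unique global solution. Also $\|u\|$ does not increase.

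Let $U$ satisfy the same equation with a residual $\rho$ added on the right. Put $r=u-U$ and $M(t)=\sup_x(\Pi|QU|^2)^{1/2}$. Then

$$\partial_tr+Dr+\gamma Qr=\lambda\,\Pi u\times r+\lambda\,\Pi r\times U-\rho .$$

The first term on the right is orthogonal to $r$. For the second,

$$(r,\Pi r\times U)=(Qr,\Pi r\times QU),$$

because $\Pi r\cdot(\Pi r\times U)=0$ and $\Pi r\times\Pi U$ does not depend on $v$. Hence

$$\begin{aligned}\tfrac12\tfrac d{dt}\|r\|^2&\le-\gamma\|Qr\|^2+\big(|\lambda|M\|r\|+\|Q\rho\|\big)\|Qr\|+\|\Pi\rho\|\,\|r\|\\
&\le\frac{\lambda^2M^2}{2\gamma}\|r\|^2+\frac{\|Q\rho\|^2}{2\gamma}+\|\Pi\rho\|\,\|r\|.\end{aligned}$$

Gronwall's inequality yields

$$\|r(t)\|\le\exp\Big(\int_0^t\frac{\lambda^2M^2}{2\gamma}\Big)\Big[\|r(0)\|+\Big(\int_0^t\frac{\|Q\rho\|^2}\gamma\Big)^{1/2}+\int_0^t\|\Pi\rho\|\Big]. \tag{S1}$$

To obtain Eq. (15), take instead $r=u-u_f$ with $u_f=\mathcal R(-\kappa vt)S_0$. Then $(\partial_t+D)r=b\times u_f+\lambda\Pi u\times u-\gamma Qu$. The right side has norm at most $(\Omega+|\lambda|s_0+\gamma)s_0$, and $e^{-tD}$ is unitary.

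### II. The Cell Problem

Let $Z=\gamma-\lambda S\times$. On the $2\pi/k$-periodic functions with zero $P$-average, define $A=(1-P)D+ZQ$. Equation (4) is $Aw=h\times S$. A prime on a function denotes its projection onto the nonzero Fourier modes in $x$.

**Invertibility.** Let $Ay=g$. Then $(y,g)=\gamma\|Qy\|^2$. Multiplying the equation by $v$ and applying $\Pi$ gives

$$(\partial_x+\kappa\hat z\times)\big[v_T^2\,\Pi y+\Pi(v^2Qy)\big]=\Pi(vg)+(b\times{}-Z)\,\Pi(vQy).$$

Since $Py=0$, the function $\Pi y$ has only nonzero modes. On these modes $\partial_x+\kappa\hat z\times$ has an inverse of norm at most $2/k$. By Eq. (6),

$$\|y\|\le C\|Qy\|+\frac C{\gamma v_T}\|\Pi(vg)'\|. \tag{S2}$$

Combining this with $\gamma\|Qy\|^2\le\|y\|\|g\|$ and $\|\Pi(vg)\|\le v_T\|g\|$ gives $\|y\|\le C\|g\|/\gamma$. The adjoint of $A$ obeys the same estimate. Since $A$ is a bounded perturbation of a skew-adjoint operator, it is invertible, with $\|A^{-1}\|\le C/\gamma$.

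**Velocity averages.** Let $\eta_0^2=\Pi[\gamma^2/(\gamma^2+k^2v^2)]$, so that $\eta=\eta_0\Omega/\gamma$. Jensen's inequality gives $\gamma/kv_T\le C\eta_0$, and therefore $|\kappa|/k\le C\eta_0$.

Let $K$ equal $(\gamma+v\partial_x)^{-1}$ on the nonzero modes and vanish on the zero mode. Mode by mode,

$$\|K\|\le1/\gamma,\qquad\|vK\|\le1/k,\qquad\|\Pi K\|\le\eta_0/\gamma,$$

where the last bound is Cauchy–Schwarz in $v$.

Write $A=\gamma+v\partial_x+E$. Then $E$ is $\kappa v\hat z\times$ plus an operator of norm at most $C\gamma$. For $y=A^{-1}g$ we have $\Pi y=\Pi K(g-Ey)$. It follows that

$$\|\Pi y\|\le C\eta_0\|g\|/\gamma,\qquad|P(h\times y)|\le\Omega\|\Pi y\|+|\kappa|v_T\|y\|\le C\varepsilon\|g\|. \tag{S3}$$

**Upper bounds.** Put $y_0=K(b\times S)$. Direct calculation gives

$$\|y_0\|^2=\tfrac12\eta^2(|S|^2+S_z^2),\qquad\Pi y_0=\frac{\eta_0^2}\gamma\,b\times S,\qquad\|Ey_0\|\le C\gamma\eta|S|.$$

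Now $w=y_0+A^{-1}g_1$, where $g_1=-\kappa v\hat z\times S-Ey_0$ has norm at most $C\gamma\varepsilon|S|$. Moreover $|P(h\times y_0)|=|\langle b\times\Pi y_0\rangle|\le\gamma\eta^2|S|$. With Eq. (S3),

$$\|w\|\le C\varepsilon|S|,\qquad\|\Pi w\|\le C\eta_0\varepsilon|S|,\qquad|F|\le C\gamma\varepsilon^2|S|. \tag{S4}$$

**Lower bound.** Applying $K$ to $Aw=h\times S$ gives $y_0=w'+KEw$, so $\eta|S|\le C\|w\|$. Since $\Pi(v\,h\times S)$ does not depend on $x$, Eq. (S2) gives $\|w\|\le C\|Qw\|$. Thus

$$-S\cdot F=(h\times S,w)=\gamma\|Qw\|^2\ge c\gamma\eta^2|S|^2 .$$

This completes the proof of part (a).

**Derivatives.** Differentiate Eq. (4) in $x$, which is justified by difference quotients, and in $S$ along a vector $e$:

$$A\,\partial_xw=(1-P)\big[\partial_xb\times(S+w)\big],\qquad A\,\partial_ew=h\times e+\lambda e\times Qw .$$

The field $\partial_xb/k$ is again a rotating field of amplitude $\Omega$. The argument leading to Eq. (S4) therefore gives

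$$\|\partial_xw\|\le Ck\varepsilon|S|,\qquad\|\partial_ew\|\le C\varepsilon|e|. \tag{S5}$$

The one-dimensional Sobolev inequality then gives

$$\sup_x(\Pi|w|^2)^{1/2}\le\|w\|+\frac{2\pi}k\|\partial_xw\|\le C\varepsilon|S|. \tag{S6}$$

### III. Evolution of the Helix

We prove part (c), which contains part (b) as the case $\delta=0$. Since $|S|\le s_0$ and $\|u\|\le\|u_0\|$, the claim is trivial if $\delta$ exceeds a constant depending on $\Lambda$. We may thus assume that $\delta$ is small.

Let $\dot S=\tilde F(S)$ and $U=S+w[S]$. By Eq. (4), the residual is exactly

$$\rho=(\tilde F-F)+\partial_tw-\lambda\,\Pi w\times Qw .$$

The last term has zero velocity average. Equations (S4)–(S6) give

$$M\le C\varepsilon|S|,\qquad\|Q\rho\|\le C\gamma\varepsilon^2|S|,\qquad\|\Pi\rho\|\le C(\varepsilon+\delta)\gamma\varepsilon^2|S|.$$

Next we claim that

$$\gamma\varepsilon^2\int_0^t|S|\,dt_1\le Cs_0. \tag{S7}$$

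For $t\le\Lambda/\gamma\varepsilon^2$ this follows from $|S|\le s_0$. If $\varepsilon\le\Lambda\eta$, then Eq. (7) and the smallness of $\delta$ give $|S|\le s_0e^{-c\gamma\eta^2t/2}$, so Eq. (S7) holds for all $t$.

The exponent in Eq. (S1) is now at most $C\lambda^2s_0^2/\gamma^2\le C$. The two residual terms are at most $C\varepsilon s_0$ and $C(\varepsilon+\delta)s_0$. Finally, $\|U-S\|\le C\varepsilon s_0$ at every time, including $t=0$. This proves the theorem. ∎

### IV. Weak Rabi Coupling

Let $w_b+w_\kappa$ solve Eq. (4) with the terms $h\times w$ and $F$ omitted:

$$(v\partial_x+ZQ)\,w_b=b\times S,\qquad w_\kappa=-\kappa v\,Z^{-1}(\hat z\times S).$$

Both are perpendicular to $\hat e=S/|S|$. On that plane $\hat e\times$ acts as $i$, and $Z$ acts as $\zeta$.

We have $w_b=(Z+v\partial_x)^{-1}(b\times S+Z\Pi w_b)$. Because $\phi$ is even, $\Pi(Z+v\partial_x)^{-1}$ acts on first harmonics as $G(Z)$. Solving for $\Pi w_b$ gives

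$$\Pi w_b=\tau'\,b\times S+\tau''\,\hat e\times(b\times S).$$

Set $\tilde F=P[h\times(w_b+w_\kappa)]$. The cross terms vanish on averaging over $x$. Using $\langle b_ib_j\rangle=\frac12\Omega^2(\delta_{ij}-\hat z_i\hat z_j)$, we find

$$\tilde F=-\frac{\Omega^2\tau'}2(S+S_z\hat z)+\frac{\Omega^2\tau''S_z}{2|S|}\,\hat z\times S-\kappa^2v_T^2\,\frac{\gamma(S-S_z\hat z)+\lambda S_z\,\hat z\times S}{\gamma^2+\lambda^2|S|^2}.$$

This is Eq. (10).

To bound $\tau'$, note that $\tau=\Pi\chi$, where $\chi(v)$ solves $ikv\chi+\zeta Q\chi=1$. Multiply by $\bar\chi$ and average. Since $ik\,\Pi(v\chi)=1$,

$$\tau'=\gamma\,\Pi|Q\chi|^2\ge\gamma\,|\Pi(v\chi)|^2/v_T^2=\gamma/k^2v_T^2 .$$

In particular $S\cdot\tilde F\le0$.

It remains to estimate the error. The argument of Sec. II, with $h$ dropped from $A$, gives $\|w_b\|\le C\eta|S|$. The equation for $w_b$ gives $\|vw_b\|\le C\Omega|S|/k$. Hence

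$$\|h\times(w_b+w_\kappa)\|\le C(\Omega+|\kappa|v_T)\,\varepsilon|S|.$$

Since $A(w-w_b-w_\kappa)=(1-P)[h\times(w_b+w_\kappa)]$, Eq. (S3) yields $\delta\le C(\Omega+|\kappa|v_T)/\gamma$.

### V. Saturated Rabi Coupling

**Decoupling of velocities.** Let $\kappa=0$ and $L=v\partial_x+\gamma-(b+\lambda S)\times$, so that $\|L^{-1}\|\le1/\gamma$. Equation (16) says $Lw_D=b\times S$ for $w_D=p-S$. By Eq. (4), $y=w-w_D$ satisfies

$$Ly=g\equiv Z\Pi w-F,$$

and $\|g\|\le C\gamma\eta_0\eta|S|$ by Eq. (S4). Since $y'=K[g+(b+\lambda S)\times y]$,

$$|F-\tilde F|\le\Omega\|\Pi y'\|\le C\eta\|g\|\le C\eta_0\gamma\eta^2|S|.$$

For the Maxwellian, $\eta_0^2\le\sqrt{\pi/2}\,\gamma/kv_T$. This gives the stated bound on $\delta$.

**Two identities.** For a single velocity class, put $N(\Delta)=\langle b\times p\rangle$ and $W(\Delta)=\langle|w_D|^2\rangle$. Take the scalar product of Eq. (16) with $p$, with $S$ and with $b+\lambda S$ in turn, and average over $x$ using $\partial_\vartheta b=-\hat z\times b$. This gives $W=-S\cdot\langle w_D\rangle$ and

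$$S\cdot N=-\gamma W,\qquad\Delta\,N_z=\gamma\lambda W-\gamma\langle b\cdot w_D\rangle. \tag{S8}$$

In particular $S\cdot\tilde F\le0$.

The part of $b$ perpendicular to $\hat e$ consists of two circular components with amplitudes $\Omega_\pm$. Let $w_l$ be the solution obtained by omitting $b\times$ from $L$. Then $L(w_D-w_l)=b\times w_l$, so

$$W\le\Big(1+\frac\Omega\gamma\Big)^2\langle|w_l|^2\rangle=\Big(1+\frac\Omega\gamma\Big)^2|S|^2\sum_\pm\frac{\Omega_\pm^2}{\gamma^2+(\Delta\pm J)^2}. \tag{S9}$$

Both $S\cdot N$ and $N_z$ are thus $O(\Delta^{-2})$ at large $\Delta$. By dominated convergence, these two components of $\sqrt{2\pi}\,kv_T\tilde F$ tend to those of $\int N\,d\Delta$ as $kv_T\to\infty$.

**Strong exchange.** Fix $\nu$, set $\Delta=\mp J+\nu$, and regard $\vartheta/\Delta$ as time. Pass to the frame that rotates about $\hat e$ with the resonant circular component. The field is then a constant plus a zero-mean part $b_1$ with frequencies $\Delta$ and $2\Delta$.

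Let $p_0$ be the stationary solution without $b_1$, and let $\beta=O(1/J)$ be the zero-mean time primitive of $b_1$. Then $p_0+\beta\times p_0$ solves Eq. (16) with residual $O(1/J)$. Since $\|L^{-1}\|\le1/\gamma$, we get $p\to p_0$ in mean square, and

$$W\to|S|^2\,\frac{\Omega_\pm^2}{\gamma^2+\Omega_\pm^2+\nu^2}.$$

Equation (S9) dominates this convergence on each half-line of $\Delta$. Each resonance therefore contributes $\pi|S|^2\Omega_\pm^2/\sqrt{\gamma^2+\Omega_\pm^2}$ to $\int W\,d\Delta$. With Eq. (S8), this gives the first equation in (17).

For $N_z$, split the integral into three parts.

- The region $|\Delta|<\gamma$ contributes $O(1/J)$, because $|N|\le\Omega\sqrt W$.
- For $|\Delta|>\gamma$, use Eqs. (S8) and (S9). The term $\langle b\cdot w_D\rangle/\Delta$ contributes $O(J^{-1}\ln J)$. So does the term $\lambda W/\Delta$ on $|\Delta|<J/2$.
- On $|\Delta|>J/2$ we have $J/|\Delta|\le2$, and $J/\Delta\to\mp1$ at the resonances.

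Dominated convergence then gives the second equation in (17).

**In-plane helix.** Equation (4) is invariant under a rotation by $\pi$ about $\hat x$ combined with $(x,v)\to(-x,-v)$. Hence $F\parallel S$ for $S\parallel\hat x$. The same holds for any in-plane $S$, because a rotation about $\hat z$ can be absorbed by a shift of $x$. Setting $\Omega_\pm=\Omega/2$ gives the first line of Eq. (18).

For $\lambda=0$, return to the frame of Eq. (2). There the field $B=(\Omega,0,\Delta)$ is constant, and the source $\gamma\mathcal R(\vartheta)S$ is a single harmonic. With $\mu=\gamma+i\Delta$,

$$(\mu-B\times)^{-1}=\frac{\mu^2+\mu B\times{}+BB^T}{\mu(\mu^2+|B|^2)}.$$

Taking the diagonal element of this matrix in the vector $(\hat x-i\hat y)/\sqrt2$ and using $W=-S\cdot\langle w_D\rangle$, we find

$$W=|S|^2\Omega^2\,\mathrm{Re}\,\frac{\gamma/2+i\Delta}{(\gamma+i\Delta)(\gamma^2+\Omega^2+2i\gamma\Delta)}.$$

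Both poles lie in the upper half-plane, and the fraction behaves as $1/2i\gamma\Delta$ at infinity. Closing the contour below gives $\int W\,d\Delta=\pi|S|^2\Omega^2/2\gamma$. This is the second line of Eq. (18).
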